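\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\Large\bf A short proof of the spike theorems for a two-component elliptic system in $\R^4$ with Sobolev critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We revisit the elliptic system
\[
\left\{\begin{aligned}
&-\ve^2\Delta u_1+\lambda_1u_1=\mu_1u_1^3+\alpha_1u_1^{p-1}+\beta u_2^2u_1&&\text{in }\Omega,\\
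&-\ve^2\Delta u_2+\lambda_2u_2=\mu_2u_2^3+\alpha_2u_2^{p-1}+\beta u_1^2u_2&&\text{in }\Omega,\\
&u_1,u_2>0\ \text{ in }\Omega,\qquad u_1=u_2=0\ \text{ on }\partial\Omega,
\end{aligned}\right.
\]
on a bounded domain $\Omega\subset\R^4$, with $\lambda_i,\mu_i,\alpha_i>0$ and $2<p<4$. Wu and Zou constructed ground states for small $\ve$, showed that each component forms a spike, and located the spikes. We give a short proof of all three results. The main tool is an elementary inequality that bounds the gradient of the energy by the square root of the energy excess. It produces the solutions and, when tested on a Green potential, it also locates the spikes. The proof removes the assumption that $\alpha_1,\alpha_2$ be small when $\beta<-\sqrt{\mu_1\mu_2}$.

\vspace{4mm}\noindent{\bf Keywords:} Coupled Schr\"odinger equations; Critical growth; Ground state; Spike; Green potential.

\section{Introduction}

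The subject of this paper is the system
\[
\left\{\begin{aligned}
&-\ve^2\Delta u_1+\lambda_1u_1=\mu_1u_1^3+\alpha_1u_1^{p-1}+\beta u_2^2u_1&&\text{in }\Omega,\\
&-\ve^2\Delta u_2+\lambda_2u_2=\mu_2u_2^3+\alpha_2u_2^{p-1}+\beta u_1^2u_2&&\text{in }\Omega,\\
&u_1,u_2>0\ \text{ in }\Omega,\qquad u_1=u_2=0\ \text{ on }\partial\Omega.
\end{aligned}\right.\tag{$\mathcal S_\ve$}
\]
Here $\Omega\subset\R^4$ is a bounded domain, $\lambda_i,\mu_i,\alpha_i>0$, $\beta\in\R$, $2<p<4$, and $\ve>0$ is small. The boundary condition is understood in the sense of $H^1_0(\Omega)$.

Cubic systems of this kind describe standing waves in a mixture of two Bose--Einstein condensates, which attract each other if $\beta>0$ and repel each other if $\beta<0$. In dimension four every cubic term has critical growth. Least energy solutions in this dimension were studied by Chen and Zou \cite{CZ} for $\ve=1$, $\alpha_i=0$ and negative $\lambda_i$.

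For a single subcritical equation, Ni and Wei \cite{NW} proved that the least energy solution develops a spike at a point farthest from the boundary. Del Pino and Felmer \cite{dPF} gave a shorter proof that does not require the limiting solution to be unique or nondegenerate. General and critical nonlinearities were treated in \cite{By,BZZ}. Lin and Wei \cite{LW} established the corresponding results for $(\mathcal S_\ve)$ with $\alpha_i=0$ in low dimensions.

The four-dimensional problem was solved by Wu and Zou \cite{WZ}, and we know of no later proof. They obtain solutions by means of a truncation, Ekeland's principle, a continuation argument, Miranda's theorem and several energy thresholds. Their concentration analysis uses a Liouville theorem in the half-space. They locate the spikes by symmetrization and comparison with problems in balls when $\beta>0$, and by the expansions of \cite{NW} with an idea from \cite{DSW} when $\beta<0$.

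Our aim is to prove their three theorems without these devices, using only the classical facts listed in the Appendix. Ground states are defined by a minimax in Definition~\ref{def}. In all cases covered by \cite{WZ} they are the solutions studied there (Remark~\ref{same}). We begin with existence.

\begin{theorem}\label{T1}
There are constants $0<\beta_0<\beta_1$, depending only on $\lambda_i,\mu_i,\alpha_i,p$, and $\ve_0>0$, depending also on $\Omega$, such that $(\mathcal S_\ve)$ has a ground state solution whenever $0<\ve<\ve_0$ and either $\beta<\beta_0$ or $\beta>\beta_1$.
\end{theorem}

\begin{remark}\quad
\begin{enumerate}
\item[$(a)$] This contains \cite[Theorem 1.1]{WZ}, where $\beta<-\sqrt{\mu_1\mu_2}$ is allowed only if $\alpha_1,\alpha_2$ are small.
\item[$(b)$] We minimize the supremum of the energy over rescalings of the components, as in Szulkin--Weth \cite{SW} and Clapp--Szulkin \cite{CS}. The role of the matrix $M(u)$ below, and of concavity in the squared scaling parameters, is known from Soave \cite{So} and Soave--Tavares \cite{ST}. For $\beta<\beta_0$ we show that almost minimizers are close to pairs of scalar ground states. This leaves no room for a bubble, so only one Brezis--Nirenberg estimate is needed in the whole paper.
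\end{enumerate}
\end{remark}

In the next two theorems we fix $\beta\neq0$ with $\beta<\beta_0$ or $\beta>\beta_1$. We let $u^\ve$ be any ground state of $(\mathcal S_\ve)$, extended by zero, and $p_i^\ve$ a maximum point of $u_i^\ve$.

\begin{theorem}\label{T2}
Every sequence $\ve\to0^+$ has a subsequence along which
\[
\big(u_1^\ve(\ve y+p_1^\ve),\,u_2^\ve(\ve y+p_2^\ve)\big)\to(U_1,U_2)\quad\text{strongly in }H^1(\R^4)\times H^1(\R^4).
\]
\begin{enumerate}
\item[$(a)$] If $\beta<0$, then each $U_i$ is a positive ground state of
\begin{equation}\label{lim1}
-\Delta U+\lambda_iU=\mu_iU^3+\alpha_iU^{p-1}\quad\text{in }\R^4,
\end{equation}
and $|p_1^\ve-p_2^\ve|/\ve\to\infty$ as $\ve\to0^+$.
\item[$(b)$] If $\beta>0$, then $(U_1,U_2)$ is a positive ground state of
\begin{equation}\label{lim2}
-\Delta U_i+\lambda_iU_i=\mu_iU_i^3+\alpha_iU_i^{p-1}+\beta U_j^2U_i\quad\text{in }\R^4,\qquad\{i,j\}=\{1,2\},
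\end{equation}
and $|p_1^\ve-p_2^\ve|/\ve\to0$ as $\ve\to0^+$.
\end{enumerate}
In both cases $U_i(x)\to0$ as $|x|\to\infty$.
\end{theorem}

\begin{remark}
The passage to a subsequence is implicit in \cite[Theorem 1.2]{WZ}; neither proof uses or gives uniqueness of the limit. If $\partial\Omega$ is so rough that $\sup u_i^\ve$ is not attained, one may take any points with $u_i^\ve(p_i^\ve)=\sup u_i^\ve-o(1)$, and the proofs are unchanged.
\end{remark}

To locate the spikes we must exclude removable pieces of the boundary:
\begin{enumerate}
\item[(H)] For every ball $\B$ centered on $\partial\Omega$, the set $\B\setminus\Omega$ has positive capacity. That is, some compact subset of it carries a probability measure $\nu$ with $\iint|x-y|^{-2}\,d\nu(x)\,d\nu(y)<\infty$.
\end{enumerate}

\begin{theorem}\label{T3}
Assume {\rm(H)}, and let $\ve\to0^+$.
\begin{enumerate}
\item[$(a)$] If $\beta>0$, then $\dist(p_i^\ve,\partial\Omega)\to\max_{P\in\Omega}\dist(P,\partial\Omega)$ for $i=1,2$.
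\item[$(b)$] If $\beta<0$, then $\varphi(p_1^\ve,p_2^\ve)\to\max_{\Omega\times\Omega}\varphi$, where
\[
\varphi(P_1,P_2)=\min_{i=1,2}\min\big\{\sqrt{\lambda_i}\,|P_1-P_2|,\ \sqrt{\lambda_i}\dist(P_i,\partial\Omega)\big\}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\quad
\begin{enumerate}
\item[$(a)$] No boundary regularity is stated in \cite{WZ}, but the blow-up to a half-space used there presupposes it. Condition (H) holds for every Lipschitz domain. It also holds whenever a solution attains its boundary values continuously, because a positive solution extends across a set of zero capacity and stays positive. Without (H) the theorem is false: removing a point near the center of a ball changes the distance function but not $H^1_0$.
\item[$(b)$] As in \cite{NW,dPF,LW,WZ}, we compare upper and lower bounds for an exponentially small energy excess $X$. The simplification is in the lower bound. The zero extension of a ground state, suitably normalized, solves the limiting problem in all of $\R^4$ up to an error $O(\sqrt X)$. It therefore has, up to this error, the tail of a Green potential. But it vanishes outside $\Omega$, and for $\beta<0$ each component is $O(\sqrt X)$ at the other spike. So $\sqrt X$ dominates the tail at these places. We have not found this argument in the literature. It treats both signs of $\beta$ at once and needs no decay estimate for $u^\ve$.
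\end{enumerate}
\end{remark}

\noindent{\bf\large Notations.} Integrals are over $\R^4$, $|\cdot|_q$ is the $L^q$ norm, and $\B_r(x)$ is a ball. The letter $C$ denotes positive constants, and $S$ is the best constant in $S|v|_4^2\le|\nabla v|_2^2$. We always have $\{i,j\}=\{1,2\}$. On $H^1(\R^4)$ we use the norms $\|v\|_i^2=\int(|\nabla v|^2+\lambda_iv^2)$, with inner products $\langle\cdot,\cdot\rangle_i$. On $H=H^1(\R^4)^2$ we put $\|u\|^2=\|u_1\|_1^2+\|u_2\|_2^2$, and $H(\omega)=H^1_0(\omega)^2\subset H$. Finally,
\[
t\circ u=(t_1u_1,t_2u_2),\qquad\one=(1,1),\qquad\beta^\pm=\max\{\pm\beta,0\},\qquad\bar\mu=\sqrt{\mu_1\mu_2}.
\]

\section{The existence of ground states}

The substitution $x\mapsto\ve x$ turns $(\mathcal S_\ve)$ into $(\mathcal S_1)$ on $\Omega_\ve=\ve^{-1}\Omega$, and from now on we work with the rescaled problem. In this section $\omega$ is a bounded domain or $\R^4$, and $\beta=0$ is allowed. The energy is
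\[
J(u)=E_1(u_1)+E_2(u_2)-\frac\beta2\int u_1^2u_2^2,\qquad
E_i(v)=\frac12\|v\|_i^2-\frac{\alpha_i}p|v|_p^p-\frac{\mu_i}4|v|_4^4 .
\]
Its derivative $J'$ is Lipschitz on bounded sets and weakly sequentially continuous.

\begin{definition}\label{def}
If $\beta<\bar\mu$, let $T=[0,\infty)^2$ and call $u$ \emph{admissible} when $u_1\neq0$ and $u_2\ne0$. If $\beta\ge\bar\mu$, let $T=\{(t,t):t\ge0\}$ and call $u$ admissible when $u\ne0$. Put
\begin{gather*}
\Psi(u)=\sup_{t\in T}J(t\circ u)\in[0,\infty],\qquad c(\omega)=\inf\{\Psi(u):u\in H(\omega)\text{ admissible}\},\\
\cN(\omega)=\{u\in H(\omega)\text{ admissible}:J(u)=\Psi(u)\}.
\end{gather*}
A \emph{ground state} in $\omega$ is a nonnegative $u\in\cN(\omega)$ with $J(u)=c(\omega)$.
\end{definition}

In the variables $s_i=t_i^2$, which again range over $T$, the function $J(t\circ u)$ becomes
\[
\Phi_u(s)=\sum_{i=1}^2\Big(\frac{s_i}2\|u_i\|_i^2-\frac{\alpha_i}p s_i^{p/2}|u_i|_p^p\Big)-\frac14\,s\cdot M(u)s,
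\]
where
\[
M(u)=\begin{pmatrix}\mu_1|u_1|_4^4&\beta\int u_1^2u_2^2\\ \beta\int u_1^2u_2^2&\mu_2|u_2|_4^4\end{pmatrix}.
\]
For $\theta>0$, call $u$ \emph{$\theta$-regular} if $\|u\|\le1/\theta$ and $s\cdot M(u)s\ge\theta|s|^2$ on the linear span of $T$. Such a $u$ is admissible, and $\Phi_u(s)+\frac\theta4|s|^2$ is concave on $T$. Moreover $\Psi(u)$ is attained at some $t$ with $|t|\le C(\theta)$, because $\Phi_u(s)<0$ for $|s|>2\theta^{-3}$.

Our main tool is a minimax version of the familiar bound $|\nabla F|^2\le2L(F-\inf F)$ for a function with $L$-Lipschitz gradient.

\begin{lemma}\label{slope}
If $u\in\cN(\omega)$ is $\theta$-regular, then
\[
|J'(u)\phi|\le C\sqrt{J(u)-c(\omega)}\,\|\phi\|\qquad\text{for all }\phi\in H(\omega),
\]
where $C$ depends on $\theta$ and on the coefficients of the system, but not on $u$ or $\omega$.
\end{lemma}

\begin{proof}
The maximum of $\Phi_u$ on $T$ is at $\one$. By concavity, and since $|t_i^2-1|\ge|t_i-1|$,
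\[
J(t\circ u)\le J(u)-\tfrac\theta4|t-\one|^2\qquad\text{for all }t\in T.
\]
Let $\|\phi\|=1$. There is $h_0>0$, independent of $u$ and $\phi$, such that $u+h\phi$ is $\theta/2$-regular for $|h|\le h_0$. Hence $\Psi(u+h\phi)$ is attained at some $t$ with $|t|\le C$, and Taylor's formula gives
\begin{align*}
c(\omega)\le J(t\circ u+h\,t\circ\phi)&\le J(t\circ u)+hJ'(t\circ u)(t\circ\phi)+Ch^2\\
&\le J(u)-\tfrac\theta4|t-\one|^2+hJ'(u)\phi+C|h||t-\one|+Ch^2\\
&\le J(u)+hJ'(u)\phi+Ch^2 .
\end{align*}
With $X=J(u)-c(\omega)$, this says that $|J'(u)\phi|\le X/h+Ch$ for $0<h\le h_0$. Take $h=\sqrt X$, or let $h\to0$ if $X=0$. If $\sqrt X>h_0$, the claim follows from $\|J'(u)\|\le C$.
\end{proof}

The next lemma is the classical argument of Brezis--Nirenberg \cite{BN} and Brezis--Lieb \cite{BL}, written so as to cover the scalar and the vector problem together (for the scalar case see also \cite{ZZ}). Let $I$ be $E_1$, $E_2$, or $J$ with $\beta>0$. With the appropriate norm,
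\[
I(u)=\frac12\|u\|^2-\frac1pA(u)-\frac14Q(u),\qquad Q(u)=\int q(u),
\]
where $A$ is the term of degree $p$ and $q$ is a positive quartic form on $\R$ or $\R^2$. Let $\gamma=\max_{|a|=1}q(a)$ and $N(u)=I'(u)u$. For $u\ne0$ the quotient $N(tu)/t^2$ is strictly decreasing in $t>0$. It has exactly one zero, which is the unique maximum point of $I(tu)$. Let $\cM$ be the set of nonzero $u$ with components in $H^1_0(\omega)$ and $N(u)=0$, and let $m=\inf_{\cM}I$.

\begin{lemma}\label{ray}
We have $0<m<S^2/(4\gamma)$. Every minimizing sequence in $\cM$ has a strongly convergent subsequence, after translations if $\omega=\R^4$.
\end{lemma}

\begin{proof}
On $\cM$ the functional $I$ equals
\[
K(u)=I(u)-\frac1pN(u)=\Big(\frac12-\frac1p\Big)\|u\|^2+\Big(\frac1p-\frac14\Big)Q(u).
\]
Sobolev's inequality keeps $\cM$ away from zero, so $m>0$. Since $K(tu)$ increases with $t$,
\begin{equation}\label{KN}
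u\ne0\ \text{ and }\ N(u)\le0\quad\Longrightarrow\quad K(u)\ge m.
\end{equation}
Choose a unit vector $a$ with $q(a)=\gamma$, and take $\phi_\sigma\in C_c^\infty(\omega)$ as in (A1). The maximum point of $t\mapsto I(ta\phi_\sigma)$ stays in a compact subset of $(0,\infty)$ as $\sigma\to0$. Since $4-p<2$, for small $\sigma$ we get
\[
m\le\max_{t>0}I(ta\phi_\sigma)\le\frac{S^2}{4\gamma}+C\sigma^2|\log\sigma|-C^{-1}\sigma^{4-p}<\frac{S^2}{4\gamma}.
\]

Let $(u^n)\subset\cM$ be minimizing. It is bounded because $K(u^n)\to m$. If $A(u^n)\to0$, then
\[
\|u^n\|^2=Q(u^n)+o(1)\le\gamma S^{-2}\|u^n\|^4+o(1),
\]
so $m=\lim\frac14\|u^n\|^2\ge S^2/(4\gamma)$, which is false. By Rellich's theorem, or by (A2) after translations, a subsequence therefore converges weakly and a.e.\ to some $u\ne0$. Put $w^n=u^n-u$. By (A3),
\[
K(u)+K(w^n)\to m,\qquad N(u)+N(w^n)\to0 .
\]
If $N(u)>0$, then \eqref{KN} gives $K(w^n)\ge m$ for large $n$, contradicting $K(u)>0$. So $N(u)\le0$. Then $K(u)\ge m$, hence $K(w^n)\to0$ and $w^n\to0$.
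\end{proof}

For $I=E_i$ and $\omega=\R^4$, write $\cM_i$ and $d_i$ for $\cM$ and $m$, and put $d=d_1+d_2$. The set $\cG_i$ of minimizers is nonempty and compact up to translations. For $v\in\cM_1\times\cM_2$ we have $E_i(v_i)=E_i(v_i)-\frac12E_i'(v_i)v_i\ge\frac{\mu_i}4|v_i|_4^4$. Hence, for $\beta<\bar\mu$, H\"older's inequality gives
\begin{equation}\label{split}
\Psi(v)\ge J(v)\ge\Big(1-\frac{\beta^+}{\bar\mu}\Big)\big(E_1(v_1)+E_2(v_2)\big)+\frac{\beta^-}2\int v_1^2v_2^2 .
\end{equation}
Every admissible pair is obtained from a unique $v\in\cM_1\times\cM_2$ by multiplying the components by positive numbers, and this does not change $\Psi$.

\begin{lemma}\label{near}
For every $\eta\in(0,1)$ there is $\delta\in(0,\bar\mu)$ with the following property. If $-\infty<\beta<\delta$, $v\in\cM_1\times\cM_2$ and $\Psi(v)<d+\delta$, then $\Psi(v)$ is attained at exactly one $t\in T$. Moreover $|t-\one|<\eta$, and $u=t\circ v$ satisfies
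\begin{equation}\label{close}
\dist(u_1,\cG_1)+\dist(u_2,\cG_2)+|\beta|\int u_1^2u_2^2<\eta .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the claim fails for $\delta=1/n$, with $\beta=\beta_n$ and $v=v^n$. By \eqref{split}, $E_i(v_i^n)\to d_i$, so $(v^n)$ is bounded, and $\beta_n\int(v_1^n)^2(v_2^n)^2\to0$. By Lemma~\ref{ray}, along a subsequence, translates of $v_i^n$ converge to some $U_i\in\cG_i$. So the coefficients of $\Phi_{v^n}$ converge to those of $\sum_iE_i(\sqrt{s_i}\,U_i)$. This function has its only maximum at $s=\one$, and its matrix is positive definite. Hence, for large $n$, $\Phi_{v^n}$ is strictly concave and has a unique maximum point, which tends to $\one$. All the conclusions then hold for large $n$, a contradiction.
\end{proof}

We now fix the constants. Choose $\rho\in(0,1)$ such that
\begin{equation}\label{rho}
\alpha_i|w|_p^p+\mu_i|w|_4^4\le\tfrac12\|w\|_i^2\qquad\text{whenever }\|w\|_i\le\rho .
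\end{equation}
All elements of $\cG_i$ then have norm greater than $\rho$. Since $\cG_i$ is compact up to translations, there are $\theta>0$ and $\eta\in(0,\rho/3)$, independent of $\beta$, such that \eqref{close} implies that $u$ is $\theta$-regular. Let $\delta$ correspond to this $\eta$ in Lemma~\ref{near}, and put
\[
\beta_0=\min\Big\{\delta,\frac{S^2\theta^2}{16}\Big\},\qquad\beta_1=\frac{S^2}{2\min\{d_1,d_2\}} .
\]
Since $d_i<S^2/(4\mu_i)$, we have $\beta_0<\bar\mu<\beta_1$.

Suppose that $\beta<\beta_0$ and $c(\omega)<d+\delta$. Lemma~\ref{near} shows that $c(\omega)=\inf_{\cN(\omega)}J$, and that every $u\in\cN(\omega)$ with $J(u)<d+\delta$ satisfies \eqref{close}. If instead $\beta>\beta_1$, then $\cN(\omega)$ and $c(\omega)$ are the $\cM$ and $m$ of Lemma~\ref{ray} for $I=J$.

\begin{lemma}\label{compact}
Let $\beta<\beta_0$ and $c(\omega)<d+\delta$, and let $u^n\in\cN(\omega)$ satisfy $J(u^n)\to c(\omega)$. Along a subsequence there are $y_i^n\in\R^4$, equal to zero if $\omega$ is bounded, such that $u_i^n(\cdot+y_i^n)$ converges strongly to a nonzero limit for $i=1,2$.
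\end{lemma}

\begin{proof}
For large $n$, $u^n$ satisfies \eqref{close} and is $\theta$-regular. By Lemma~\ref{slope}, $J'(u^n)\to0$ in $H(\omega)^*$. Fix $i$. Along a subsequence there are $y^n\in\R^4$ and $U\in\cG_i$ with
\[
\limsup\|u_i^n(\cdot+y^n)-U\|_i\le\eta .
\]
If $\omega$ is bounded, then so is $(y^n)$, since otherwise weak convergence to zero would give $\|U\|_i\le\eta$. In that case we pass to a subsequence, translate $U$, and take $y^n=0$. If $\omega=\R^4$, we translate both components of $u^n$ by $y^n$.

We may now assume that $u^n\to u$ weakly and a.e. Then $J'(u)=0$ on $H(\omega)$, and $\|u_i-U\|_i\le\eta$, so $u_i\ne0$. The remainder $w^n=u^n-u$ satisfies $\|w^n\|\le2/\theta$ and, for large $n$, $\|w_i^n\|_i\le\rho$. The functional
\[
N_i(z)=\|z_i\|_i^2-\alpha_i|z_i|_p^p-\mu_i|z_i|_4^4-\beta\int z_1^2z_2^2
\]
vanishes at $u^n$ and at $u$, so $N_i(w^n)\to0$ by (A3). On the other hand, \eqref{rho} and the choice of $\beta_0$ give
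\[
N_i(w^n)\ge\Big(\frac12-\beta_0S^{-2}\|w^n\|^2\Big)\|w_i^n\|_i^2\ge\frac14\|w_i^n\|_i^2 .
\]
Hence $w_i^n\to0$.
\end{proof}

\begin{proposition}\label{exist}
Suppose that $\beta>\beta_1$, or that $\beta<\beta_0$ and $c(\omega)<d+\delta$. Then every ground state in $\omega$ is a positive solution of $(\mathcal S_1)$ in $\omega$. If $\omega$ is bounded, a ground state exists.
\end{proposition}

\begin{proof}
A ground state $u$ is $\theta'$-regular for some $\theta'>0$. This follows from \eqref{close} if $\beta<\beta_0$, and from $u\ne0$ if $\beta>\beta_1$. By Lemma~\ref{slope}, $u$ is a weak solution. If $\beta<\beta_0$, both components are nonzero by definition. If $\beta>\beta_1$, then $\gamma\ge(\mu_1+\mu_2+2\beta)/4>\beta/2$, so Lemma~\ref{ray} gives
\[
J(u)<\frac{S^2}{2\beta}<\min\{d_1,d_2\}.
\]
Thus $u_j=0$ is impossible, as it would imply $u_i\in\cM_i$ and $J(u)\ge d_i$. Regularity and positivity follow from (A4).

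If $\omega$ is bounded, Lemma~\ref{ray} or Lemma~\ref{compact} gives a minimizing sequence $u^n\in\cN(\omega)$ that converges strongly to an admissible $u$. Passing to the limit in $J(t\circ u^n)\le J(u^n)$ gives $\Psi(u)=J(u)=c(\omega)$. So $(|u_1|,|u_2|)$ is a ground state.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{T1}.} By density there are nonzero $z_i\in C_c^\infty(\R^4)$ with $\max_{t>0}E_i(tz_i)<d_i+\delta/2$. Translate them so that their supports are disjoint. For $\ve$ less than some $\ve_0$, a translate of $z=(z_1,z_2)$ lies in $H(\Omega_\ve)$. Hence $c(\Omega_\ve)\le\Psi(z)<d+\delta$ for every $\beta<\beta_0$. Now apply Proposition~\ref{exist}.\hfill$\Box$

\begin{remark}\label{same}
If $-\bar\mu\le\beta<\bar\mu$, then $M(u)\ge0$ for all $u$. So $\Phi_u$ is concave, and $\cN(\omega)$ is the set of admissible $u$ with $N_1(u)=N_2(u)=0$. If $\beta\ge\bar\mu$, it is the usual Nehari manifold. In these cases ground states have least energy among all positive solutions in $H(\omega)$. We do not claim this for $\beta<-\bar\mu$.

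For $\beta>-\bar\mu$ these are the minimization problems of \cite{WZ}. For $\beta\le-\bar\mu$, Wu and Zou minimize, under the two constraints, a truncated functional that agrees with $J$ on a fixed ball of $H$. This ball contains their minimizer $u$. For small $\ve$ it also contains our ground states, by Theorem~\ref{T2} and the bound $\|U_i\|_i^2\le\frac{2p}{p-2}d_i$. Their smallness assumption gives $\alpha_i|u_i|_p^p<\|u_i\|_i^2$, so the constraints make $M(u)$ diagonally dominant, and $u\in\cN(\Omega_\ve)$. The two levels therefore agree, and $u$ is a ground state in our sense.
\end{remark}

\section{The limiting problem in the whole space}

From now on $\beta\ne0$ is fixed, with $\beta<\beta_0$ or $\beta>\beta_1$. Let $J_+$ be the functional $J$ with $\beta$ replaced by $\beta^+$. Let $\cN_+$ and $c_\infty$ be the corresponding $\cN(\R^4)$ and $c(\R^4)$, and call a ground state of $J_+$ in $\R^4$ a \emph{profile}. If $\beta>0$, then $J_+=J$. If $\beta<0$, then $\cN_+=\cM_1\times\cM_2$, $c_\infty=d$, and the profiles are the nonnegative elements of $\cG_1\times\cG_2$. For $u\ge0$ put
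\[
f_i(u)=\mu_iu_i^3+\alpha_iu_i^{p-1}+\beta^+u_j^2u_i ,
\]
and let $G_i$ be the Green function of $-\Delta+\lambda_i$ on $\R^4$; see (A5).

The following form of the Brezis--Kato argument \cite{BK} is the only uniform estimate we need.

\begin{lemma}\label{unif}
Suppose that $z^n\to z$ in $H$ and $0\le z_i^n\le G_i*f_i(z^n)$ for $i=1,2$. Then $G_i*f_i(z^n)\to G_i*f_i(z)$ uniformly, and the limit is continuous and tends to zero at infinity.
\end{lemma}

\begin{proof}
For $\ell>0$ we have $f_i(z^n)\le(W_n+L)z_i^n$, where $W_n=C|z^n|^2\chi_{\{|z^n|>\ell\}}$ and $L=C(1+\ell^2)$. Since $z^n$ converges in $L^4$, $\sup_n|W_n|_2\to0$ as $\ell\to\infty$. By (A5) and H\"older's inequality, we can fix $\ell$ so that the positive operators $R_nh=G_i*(W_nh)$ have norm at most $1/2$ on both $L^4$ and $L^8$. Iterate $z_i^n\le R_nz_i^n+L\,G_i*z_i^n$. Since $R_n^kz_i^n\to0$ in $L^4$ as $k\to\infty$, we obtain
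\[
z_i^n\le L\sum_{k\ge0}R_n^k(G_i*z_i^n),\qquad\text{so}\qquad|z_i^n|_8\le2L\,|G_i|_{8/7}\,|z_i^n|_4\le C .
\]
By interpolation, $z^n\to z$ in $L^q$ for $2\le q<8$. As $f_i(u)\le C(|u|+|u|^3)$, it follows that $f_i(z^n)\to f_i(z)$ in $L^{7/3}$. Finally $G_i\in L^{7/4}$, so convolution with $G_i$ maps $L^{7/3}$ continuously into $C_0(\R^4)$.
\end{proof}

\begin{proposition}\label{limit}\quad
\begin{enumerate}
\item[$(i)$] If $\beta>0$, every sequence $u^n\in\cN_+$ with $J(u^n)\to c_\infty$ has a subsequence that converges in $H$, after a common translation of both components, to a minimizer in $\cN_+$.
\item[$(ii)$] Profiles exist. Every profile $U$ is a positive solution of \eqref{lim1} if $\beta<0$, and of \eqref{lim2} if $\beta>0$. It satisfies $U_i+|\nabla U_i|\le C_ke^{-k|x|}$ for all $0<k<\sqrt{\lambda_i}$.
\item[$(iii)$] If $\beta>0$, each component of a profile has exactly one maximum point, and the two points coincide.
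\end{enumerate}
\end{proposition}

\begin{proof}
$(i)$ For $\beta>\beta_1$ this is Lemma~\ref{ray}. Let $0<\beta<\beta_0$, and choose $V\in\cG_1\times\cG_2$ with $\int V_1^2V_2^2>0$. Then $J(t\circ V)<d$ for every $t\in T$, and the supremum is attained. So $c_\infty<d$, and Lemma~\ref{compact} gives $u_i^n(\cdot+y_i^n)\to u_i\ne0$. Choose $t_i>0$ with $t_iu_i\in\cM_i$. If $|y_1^n-y_2^n|\to\infty$ along a subsequence, then $\int(u_1^n)^2(u_2^n)^2\to0$ and
\[
c_\infty\ge\lim J(t\circ u^n)=E_1(t_1u_1)+E_2(t_2u_2)\ge d,
\]
a contradiction. So $y_1^n-y_2^n$ is bounded, and $u^n(\cdot+y_1^n)$ has a convergent subsequence. As in Proposition~\ref{exist}, its limit is a minimizer in $\cN_+$.

$(ii)$ Existence follows from $(i)$ or Lemma~\ref{ray}, by taking absolute values. Proposition~\ref{exist}, applied with $\beta^+$, shows that $U$ is a positive solution. Thus $U_i=G_i*f_i(U)$, and Lemma~\ref{unif} for a constant sequence shows that $U\to0$ at infinity. Hence $-\Delta U_i+k^2U_i\le0$ for large $|x|$. Comparison with the supersolution $Ce^{-k|x|}$ bounds $U_i$, and interior estimates bound $\nabla U_i$.

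$(iii)$ By (A6), each $U_i$ is radial and strictly decreasing about some point $a_i$. Solving the first equation of \eqref{lim2} for $U_2^2$ shows that $U_2$ is also radial about $a_1$. Its only maximum point is $a_2$, so $a_2=a_1$.
\end{proof}

\section{The concentration of ground states as $\ve\to0^+$}

For $P_1,P_2\in\overline\Omega$ define
\[
\varphi_\beta(P_1,P_2)=\begin{cases}\varphi(P_1,P_2)&\text{if }\beta<0,\\[2pt]
\min_i\sqrt{\lambda_i}\dist(P_i,\partial\Omega)&\text{if }\beta>0,\end{cases}
\]
and put $\Lambda=\max\varphi_\beta>0$ and $\kappa=\min_i\sqrt{\lambda_i}$. If $\beta>0$, then $\Lambda=\kappa\max_P\dist(P,\partial\Omega)$. The \emph{energy excess} is
\[
X_\ve=c(\Omega_\ve)-c_\infty .
\]
It is nonnegative, by inclusion if $\beta>0$ and by \eqref{split} if $\beta<0$. The usual cut-off construction bounds it from above.

\begin{lemma}\label{upper}
We have $\limsup_{\ve\to0^+}\ve\log X_\ve\le-2\Lambda$. In particular $X_\ve\to0$.
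\end{lemma}

\begin{proof}
Let $(P_1,P_2)$ maximize $\varphi_\beta$, with $P_1=P_2$ if $\beta>0$, and let $U$ be a profile. Put $r_i=\dist(P_i,\partial\Omega)/\ve$. Fix a smooth $\zeta:\R\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$, and define $z\in H(\Omega_\ve)$ by
\[
z_i(x+P_i/\ve)=\zeta(|x|-r_i)\,U_i(x).
\]
Fix $\sigma\in(0,1)$. The numbers $\|z_i\|_i^2$, $|z_i|_p^p$, $|z_i|_4^4$ differ from the corresponding ones for $U_i$ by at most
\[
C\int_{|x|>r_i-2}\big(U_i^2+|\nabla U_i|^2\big)\le Ce^{-2\sigma\Lambda/\ve},
\]
by Proposition~\ref{limit}$(ii)$. If $\beta>0$, the same bound holds for $\int U_1^2U_2^2-\int z_1^2z_2^2$. If $\beta<0$, the triangle inequality and H\"older's inequality give
\[
\int z_1^2z_2^2\le e^{-2\sigma\kappa|P_1-P_2|/\ve}\,\big|e^{\sigma\kappa|x|}U_1\big|_4^2\,\big|e^{\sigma\kappa|x|}U_2\big|_4^2\le Ce^{-2\sigma\Lambda/\ve}.
\]
So the coefficients of $\Phi_z$ are within $Ce^{-2\sigma\Lambda/\ve}$ of those of $J_+(\sqrt{s_1}U_1,\sqrt{s_2}U_2)$, whose maximum on $T$ is $c_\infty$. In particular $z$ is $\theta'$-regular for small $\ve$, with $\theta'$ independent of $\ve$, and $\Psi(z)$ is attained in a fixed bounded set. Therefore $c(\Omega_\ve)\le\Psi(z)\le c_\infty+Ce^{-2\sigma\Lambda/\ve}$. Let $\sigma\to1$.
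\end{proof}

Let $\ve_n\to0^+$, let $u^n$ be a ground state in $\Omega_{\ve_n}$, and let $x_i^n=p_i^{\ve_n}/\ve_n$ be a maximum point of $u_i^n$.

\begin{proposition}\label{conc}
There is a profile $U$ such that, along a subsequence, $u_i^n(\cdot+x_i^n)\to U_i$ in $H^1(\R^4)$ for $i=1,2$. Moreover $|x_1^n-x_2^n|\to\infty$ if $\beta<0$, and $|x_1^n-x_2^n|\to0$ if $\beta>0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{upper}, $J(u^n)\to c_\infty$. If $\beta>0$, Proposition~\ref{limit}$(i)$ applies to $(u^n)$. If $\beta<0$, Lemma~\ref{near} applies with arbitrarily small $\eta$, and gives
\begin{equation}\label{sep}
\dist(u_i^n,\cG_i)\to0,\qquad\int(u_1^n)^2(u_2^n)^2\to0 .
\end{equation}
In both cases we find, along a subsequence, a profile $V$ and points $y_i^n$, with $y_1^n=y_2^n$ if $\beta>0$, such that
\[
z^n=\big(u_1^n(\cdot+y_1^n),\,u_2^n(\cdot+y_2^n)\big)\to V\quad\text{in $H$ and a.e.}
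\]

In $\Omega_{\ve_n}$ we have $-\Delta u_i^n+\lambda_iu_i^n\le f_i(u^n)$, so the weak maximum principle gives $u_i^n\le G_i*f_i(u^n)$. The same inequality holds for $z^n$, because $f_i$ depends only on the $i$th component when $\beta<0$. By Lemma~\ref{unif}, $z_i^n\le V_i+o(1)$ uniformly. Convergence a.e.\ gives $\sup z_i^n\ge\max V_i-o(1)$. Hence $V_i(x_i^n-y_i^n)\to\max V_i$. As $V_i$ vanishes at infinity, $x_i^n-y_i^n$ converges along a subsequence to a maximum point $\xi_i$ of $V_i$. Thus $u_i^n(\cdot+x_i^n)\to U_i:=V_i(\cdot+\xi_i)$.

If $\beta>0$, then $\xi_1=\xi_2$ by Proposition~\ref{limit}$(iii)$. So $U$ is a profile and $x_1^n-x_2^n\to0$. If $\beta<0$, then $U$ is a profile because each $\cG_i$ is translation invariant. If $x_1^n-x_2^n\to a$ along a subsequence, then $\int(u_1^n)^2(u_2^n)^2\to\int U_1^2\,U_2^2(\cdot+a)>0$, contradicting \eqref{sep}.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{T2}.} The sequence $(\ve_n)$ was arbitrary, so the theorem follows from Propositions~\ref{conc} and \ref{limit}$(ii)$.\hfill$\Box$

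\section{The positions of the spikes as $\ve\to0^+$}

We keep the subsequence of Proposition~\ref{conc} and write $X_n=X_{\ve_n}$. We may also assume that $p_i^{\ve_n}\to P_i\in\overline\Omega$.

\begin{lemma}\label{lower}
If {\rm(H)} holds, then $\liminf_{n\to\infty}\ve_n\log X_n\ge-2\varphi_\beta(P_1,P_2)$.
\end{lemma}

\begin{proof}
If $\beta>0$, put $v^n=u^n$. If $\beta<0$, let $v^n\in\cM_1\times\cM_2$ be obtained by multiplying the components of $u^n$ by positive factors; these tend to $1$ by Lemma~\ref{near}. In both cases $v^n\in\cN_+$ and $v_i^n(\cdot+x_i^n)\to U_i$. So $v^n$ is $\theta'$-regular for $J_+$, with $\theta'$ independent of $n$. The inequality $J(v^n)\le\Psi(u^n)=c_\infty+X_n$ reads
\begin{equation}\label{excess}
\big(J_+(v^n)-c_\infty\big)+\frac{\beta^-}2\int(v_1^n)^2(v_2^n)^2\le X_n ,
\end{equation}
and both terms on the left are nonnegative. Lemma~\ref{slope}, applied to $J_+$ \emph{in the whole space}, gives
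\begin{equation}\label{approx}
\int f_i(v^n)\,\phi\le\langle v_i^n,\phi\rangle_i+C\sqrt{X_n}\,\|\phi\|_i\qquad\text{for all }\phi\in H^1(\R^4).
\end{equation}

Take $\phi=G_i*\nu$, where $\nu\ge0$ is a measure of finite energy, as in (A5), carried by $\B_r(x_i^n)$. On $\B_1(x_i^n)$ we have $\phi\ge\nu(\R^4)\,G_i(r+1)$. The integral of $f_i(v^n)$ over this ball is bounded away from zero, because $U_i>0$. Hence \eqref{approx} yields
\begin{equation}\label{key}
C^{-1}\nu(\R^4)\,G_i(r+1)\le\langle v_i^n,\phi\rangle_i+C\sqrt{X_n}\,\|\phi\|_i .
\end{equation}
We use this with two choices of $\nu$.

\medskip\noindent{\bf Case 1: a measure outside the domain.} Let $\varrho>\dist(P_i,\partial\Omega)$. By (H), a compact subset of $\B_\varrho(P_i)\setminus\Omega$ carries a probability measure $\nu_0$ with $\iint|x-y|^{-2}d\nu_0\,d\nu_0<\infty$. Let $\nu$ be its image under $x\mapsto x/\ve_n$. For large $n$ we may take $r=\varrho/\ve_n$, and $\|\phi\|_i\le C$ by (A5). The function $\phi$ is orthogonal to $C_c^\infty(\Omega_{\ve_n})$, so $\langle v_i^n,\phi\rangle_i=0$. Now \eqref{key} gives
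\[
\sqrt{X_n}\ge C^{-1}G_i(\varrho/\ve_n+1).
\]
Since $\log G_i(r)\sim-\sqrt{\lambda_i}\,r$ as $r\to\infty$ and $\varrho$ is arbitrary,
\[
\liminf\ve_n\log X_n\ge-2\sqrt{\lambda_i}\dist(P_i,\partial\Omega).
\]

\noindent{\bf Case 2: a measure on the other spike, for $\beta<0$.} Let $d\nu=v_j^n\,\chi_{\B_1(x_j^n)}\,dx$ and $r=|x_1^n-x_2^n|+1$. Then $\nu(\R^4)\ge C^{-1}$ and $\|\phi\|_i\le C|v_j^n|_2\le C$. By \eqref{excess},
\[
\langle v_i^n,\phi\rangle_i=\int_{\B_1(x_j^n)}v_1^nv_2^n\le C\Big(\int(v_1^n)^2(v_2^n)^2\Big)^{1/2}\le C\sqrt{X_n}.
\]
Now \eqref{key} gives $\sqrt{X_n}\ge C^{-1}G_i(|x_1^n-x_2^n|+2)$, and so
\[
\liminf\ve_n\log X_n\ge-2\sqrt{\lambda_i}\,|P_1-P_2| .
\]

These bounds hold for $i=1,2$, and together they prove the lemma.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{T3}.} Lemmas~\ref{upper} and \ref{lower} give $\varphi_\beta(P_1,P_2)\ge\Lambda$, and equality holds because $\Lambda=\max\varphi_\beta$. Every sequence $\ve_n\to0^+$ has a subsequence of the kind considered above. Hence
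\[
\varphi_\beta(p_1^\ve,p_2^\ve)\to\Lambda\quad\text{and}\quad\ve\log X_\ve\to-2\Lambda\qquad\text{as }\ve\to0^+.
\]
For $\beta<0$ this is $(b)$. For $\beta>0$, Proposition~\ref{conc} gives $P_1=P_2$. So $\kappa\dist(P_i,\partial\Omega)=\Lambda=\kappa\max_P\dist(P,\partial\Omega)$, which is $(a)$.\hfill$\Box$

\section{Appendix}

Here are the classical results used above.

\begin{enumerate}
\item[(A1)] \emph{Truncated bubbles} \cite{BN}. For every ball $\B\subset\R^4$ there are $\phi_\sigma\in C_c^\infty(\B)$ such that, as $\sigma\to0^+$,
\begin{gather*}
|\nabla\phi_\sigma|_2^2=S^2+O(\sigma^2),\qquad|\phi_\sigma|_4^4=S^2+O(\sigma^4),\\
|\phi_\sigma|_2^2=O(\sigma^2|\log\sigma|),\qquad|\phi_\sigma|_p^p\ge C^{-1}\sigma^{4-p}.
\end{gather*}

\item[(A2)] \emph{Lions' lemma} \cite[Lemma I.1]{Li}. If $(v^n)$ is bounded in $H^1(\R^4)$ and does not tend to zero in $L^p$, where $2<p<4$, then suitable translates of a subsequence have a nonzero weak limit.

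\item[(A3)] \emph{The Brezis--Lieb lemma} \cite{BL}. Let $F(a)$ be $|a_i|^p$, $a_i^4$ or $a_1^2a_2^2$. If $(u^n)$ is bounded in $H$ and $u^n\to u$ a.e., then $\int F(u^n)=\int F(u)+\int F(u^n-u)+o(1)$.

\item[(A4)] \emph{Regularity} \cite{BK,GT}. If $v\in H^1_{\rm loc}(\omega)$ solves $-\Delta v=Vv$ with $V\in L^2_{\rm loc}(\omega)$, where $\omega\subset\R^4$, then $v\in L^q_{\rm loc}(\omega)$ for all $q<\infty$. Consequently nonnegative weak solutions of $(\mathcal S_1)$ are $C^2$ in $\omega$. By the strong maximum principle, each component is positive or identically zero.

\item[(A5)] \emph{The Green function} \cite{LL,AH}. The function
\[
G_i(x)=\int_0^\infty(4\pi t)^{-2}e^{-\lambda_it-|x|^2/4t}\,dt
\]
is positive, radial and decreasing in $|x|$; we also write it as $G_i(|x|)$. It lies in $L^q$ for $1\le q<2$, it satisfies $G_i(x)\le C|x|^{-2}$, and $\log G_i(r)\sim-\sqrt{\lambda_i}\,r$ as $r\to\infty$. By the Hardy--Littlewood--Sobolev inequality, $|G_i*h|_q\le C_q|h|_{2q/(q+2)}$ for $2<q<\infty$. If a finite measure $\nu\ge0$ has finite energy $\iint G_i(x-y)\,d\nu\,d\nu$, then $\phi=G_i*\nu$ lies in $H^1(\R^4)$, $\|\phi\|_i^2$ equals this energy, and $\langle w,\phi\rangle_i=\int w\,d\nu$ for all $w\in C_c^\infty(\R^4)$.

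\item[(A6)] \emph{Radial symmetry} (Busca--Sirakov \cite{BS}). Let $g_1,g_2\in C^1([0,\infty)^2)$ satisfy $\partial_2g_1\ge0$ and $\partial_1g_2\ge0$. Suppose that the Jacobian matrix of $(g_1,g_2)$ at the origin has negative diagonal entries and positive determinant. If $U_1,U_2$ are positive classical solutions of $\Delta U_i+g_i(U_1,U_2)=0$ in $\R^4$ that tend to zero at infinity, then each $U_i$ is radial and strictly decreasing about some point. For \eqref{lim2} with $\beta>0$ the hypotheses hold, the matrix being $\mathrm{diag}(-\lambda_1,-\lambda_2)$.
\end{enumerate}

\end{document}
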